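\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On subGaussian orthonormal systems\\ and Rademacher series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that a uniformly bounded subGaussian orthonormal system
$(\varphi_n)$ is $\otimes^2$-Sidon. We show that much more is true, and without
uniform boundedness. If $(\varphi_n)$ is orthonormal and $C$-subGaussian, then
$(\varphi_n\otimes\varphi_n)$ dominates the Rademacher sequence in every $L_p$,
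$1\le p\le\infty$, for coefficients in any Banach space. The constant is
$O(C^2\log(eC))$ and this order is optimal. The Sidon inequality is the scalar
case with $p=\infty$. For uniformly bounded systems the two series have
equivalent tails. We also obtain interpolation by positive measures and a
version for unbounded random matrices, and we determine the worst
$\otimes^2$-Sidon constant up to a factor $\sqrt{\log C}$.
\end{abstract}

Rudin \cite{Ru} showed that a Sidon set of characters on a compact Abelian group
is subGaussian. The converse was proved by Pisier \cite{P1}, building on the
work of Drury \cite{D1} and Rider \cite{Ri}. Such sets resemble independent
signs in a much stronger sense than their definition suggests. By \cite{P2}, a
Sidon series with coefficients in any Banach space has, up to constants, the
same $L_p$-norms as the corresponding Rademacher series. Asmar and
Montgomery-Smith \cite{AM} deduced that the two series have equivalent tails.
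These results rest on the group structure.

Let $(T,m)$ now be any probability space, and put
\[
\|\xi\|_{\psi_2}=\inf\{t>0\mid \E\exp|\xi/t|^2\le e\}.
\]
A system $(\varphi_n)$ of complex functions on $T$ is {\it $C$-subGaussian} if
\begin{equation}\label{sg}
\Big\|\sum y_n\varphi_n\Big\|_{\psi_2}\le C\Big(\sum|y_n|^2\Big)^{1/2}
\end{equation}
for all finitely supported scalar sequences. For an orthonormal system this
forces $C\ge1$. The system is {\it $\otimes^k$-Sidon} with constant $\alpha$ if
\begin{equation}\label{sid}
\sum|a_n|\le\alpha\,\Big\|\sum a_n\varphi_n(t_1)\cdots\varphi_n(t_k)\Big\|_{L_\infty(T^k)}.
\end{equation}
Bourgain and Lewko \cite{BoLe} proved that a uniformly bounded subGaussian
orthonormal system is $\otimes^5$-Sidon but need not be $\otimes^1$-Sidon (see
\cite{P4} for a sharper example). The main theorem of \cite{P3} lowers 5 to 2.
If $\sup\|\varphi_n\|_\infty\le C'$, the proof given there yields
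$\alpha=O(C^2\log(eCC'))$.

Inequality \eqref{sid} sees only the essential range of the system. Our main
result, Theorem \ref{main}, concerns its distribution. It states that series in
$(\varphi_n\otimes\varphi_n)$ dominate Rademacher series in all $L_p$-norms and
all Banach spaces. No uniform bound is assumed, and the constant
$C^2\log(eC)$ is of optimal order. For uniformly bounded systems the opposite
comparison was known \cite[Theorem 9]{BoLe}, so the theorems of \cite{P2,AM}
extend to the tensor square of any such system (Corollary \ref{tail}).

The proof uses the convex order form of Talagrand's comparison theorem
\cite{Ta}, due to J.~Liu and van Handel \cite{vH}, and the Bernoulli theorem of
Bednorz and Lata\l a \cite{BLa}. As in \cite{P3}, the first order term of a
family of positive kernels is isolated by a device of M\'ela \cite{Me}. The new
point is the choice of the kernels. We replace the Mehler kernel by Riesz
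products whose average over all choices of signs is identically 1, and we show
that the resulting remainder is itself a small subGaussian system.

In \S\ref{pos} we treat arbitrary convex functions, which leads to
interpolation by positive measures. In \S\ref{mat} we remove the boundedness
assumption from the matricial theorem of \cite{P3}. In \S\ref{ex} we construct
systems bounded by 5 whose $\otimes^2$-Sidon constant is at least of order
$C^2\sqrt{\log C}$. Thus the constant in Theorem \ref{main} is sharp, but for
its special case \eqref{sid} a factor $\sqrt{\log C}$ remains undecided.

\section{Sidon systems and Rademacher series}\label{s1}

We write $\vp=(\vp_1,\dots,\vp_N)$ for a vector of independent uniform signs.
The letter $K$ denotes a numerical constant that may change from line to line,
while $K_0,K_1,K_2\ge1$ are fixed numerical constants.

\begin{thm}\label{main}
Let $(\varphi^1_n)_{n\le N}$ and $(\varphi^2_n)_{n\le N}$ be $C$-subGaussian
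orthonormal systems on $(T_1,m_1)$ and $(T_2,m_2)$. Put
\[
\Phi(t_1,t_2)=\big(\varphi^1_n(t_1)\varphi^2_n(t_2)\big)_{n\le N},
\qquad \alpha=K_0\,C^2\log(eC).
\]
Then for every convex $f:\C^N\to\R$ satisfying $f(ix)=f(x)$,
\begin{equation}\label{cx}
\E f(\vp)\le\int f(\alpha\Phi)\,dm_1dm_2 .
\end{equation}
In particular, for any complex Banach space $B$, any $x_1,\dots,x_N\in B$ and
any $1\le p\le\infty$,
\begin{equation}\label{lp}
\Big\|\sum\vp_nx_n\Big\|_{L_p(B)}\le
\alpha\,\Big\|\sum\varphi^1_n(t_1)\varphi^2_n(t_2)\,x_n\Big\|_{L_p(m_1\times m_2;B)}.
\end{equation}
\end{thm}

We derive this below from Theorem \ref{riesz}. For real systems, \eqref{cx}
holds for every even convex $f$ on $\R^N$, as one sees by applying it to
$\max\{f(\Re x),f(\Im x)\}$. So real Banach spaces are covered too.

\begin{cor}\label{sidon}
In the situation of Theorem \ref{main}, for all scalars $a_n$,
\[
\sum|a_n|\le\alpha\,\Big\|\sum a_n\,\varphi^1_n\otimes\varphi^2_n\Big\|_\infty .
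\]
Thus every $C$-subGaussian orthonormal system, uniformly bounded or not, is
$\otimes^2$-Sidon with constant $K_0C^2\log(eC)$.
\end{cor}

\begin{proof}
Multiplying each $\varphi^1_n$ by a unimodular constant, we may assume
$a_n\ge0$. Take $B=\C$ and $p=\infty$ in \eqref{lp}.
\end{proof}

\begin{rem}[Optimality of $\alpha$]\label{opt}
Let $C\ge2$ and $N=\lfloor C^2\log C\rfloor$. Split $T$ into sets
$A_1,\dots,A_N$ of equal measure and let $\varphi_n=\sqrt N\,1_{A_n}$. Suppose
$\sum|y_n|^2\le1$. Since $s\mapsto e^s-1$ is superadditive and
$e^{N/C^2}\le C\le N+1$,
\[
\E\exp\Big|C^{-1}\sum y_n\varphi_n\Big|^2\le1+N^{-1}(e^{N/C^2}-1)\le2 .
\]
So this orthonormal system is $C$-subGaussian. With $p=1$ and $(x_n)$ the basis
of $\ell_1^N$, inequality \eqref{lp} reads
$N\le\alpha\sum\|\varphi_n\|_1^2=\alpha$. Hence the order $C^2\log C$ cannot be
improved.
\end{rem}

\begin{rem}
The Sidon property does not imply \eqref{lp}, even for scalars. Let $N$ be a
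power of 2. Let $(\varphi_n)$ consist of the $N$ characters of a group
$\mathbb Z_2^d$ on a piece of measure $1-N^{-1/2}$, and of independent signs on
the remaining piece. This system is orthonormal, unimodular and
$\otimes^2$-Sidon with constant $\pi/2$. However
$\|\sum\varphi_n\otimes\varphi_n\|_1\le3$, whereas $\|\sum\vp_n\|_1$ is of order
$\sqrt N$.
\end{rem}

We denote by $|c|$ the Euclidean norm of a vector and by $xy$ the
coordinatewise product of two vectors. Recall that for a real variable $\xi$
with mean zero, $\|\xi\|_{\psi_2}$ is equivalent to the least $s$ such that
$\E e^{t\xi}\le e^{s^2t^2}$ for all real $t$. Consequently, for independent
real or complex variables with mean zero,
\begin{equation}\label{ind}
\Big\|\sum\xi_j\Big\|_{\psi_2}^2\le K\sum\|\xi_j\|_{\psi_2}^2 .
\end{equation}

The first tool is \cite[Corollary 1.2]{vH}. A short proof of the underlying
comparison is given in \cite{ST}.

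\begin{lem}[\cite{vH}]\label{gauss}
Let $Z$ be a mean zero random vector in $\R^N$ such that
$\|\langle c,Z\rangle\|_{\psi_2}\le C|c|$ for all $c\in\R^N$. Then $Z$ can be
realized on the same probability space as a standard Gaussian vector $g$ in
$\R^N$ in such a way that $\E(g\mid Z)=Z/(K_1C)$.
\end{lem}

For a random vector $Z$ in $\C^N$ we use the norm
\[
[Z]=\max\Big\{\sup_{c\in\R^N,\ |c|\le1}\Big\|\sum c_nZ_n\Big\|_{\psi_2},\
\max_n\|Z_n\|_\infty\Big\}.
\]
We claim no novelty for the second tool. For norms it is essentially
\cite[Theorem 9]{BoLe}, and the passage to convex functions is the tensor power
argument of \cite{vH,ST}; see also \cite{WD}. We include the proof for
completeness.

\begin{lem}\label{bern}
Assume $[Z]\le1$.
\begin{itemize}
\item[\rm(i)] If $Z$ is real with mean zero, then $\E f(Z)\le\E f(K_2\vp)$ for
every convex $f:\R^N\to\R$.
\item[\rm(ii)] In general, $\E f(Z)\le\E f(2K_2\vp)$ for every convex
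$f:\C^N\to\R$ with $f(ix)=f(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For a finite set $A\subset\R^N$ let
$b(A)=\E\max_{t\in A}\langle t,\vp\rangle$. By \cite[Theorem 1.1]{BLa} we have
$A\subset A_1+A_2$, where $\sup_{t\in A_1}\|t\|_1\le Kb(A)$ and
$\E\sup_{t\in A_2}\langle t,g\rangle\le Kb(A)$. With Lemma \ref{gauss} and
Jensen's inequality this gives, in any dimension and for any real $Z$ with mean
zero,
\begin{equation}\label{hom}
\E\max_{t\in A}\langle t,Z\rangle\le K[Z]\,b(A).
\end{equation}
By monotone convergence we may assume
$f(x)=\max_{j\le J}(\langle t_j,x\rangle+s_j)$. Let $j(x)$ be the first
maximizing index, let $s=\E s_{j(Z)}$, and fix $\delta>0$. Let
$\bar Z=(Z^1,\dots,Z^M)$ consist of $M$ independent copies of $Z$, and define
$\bar\vp$ similarly. By \eqref{ind}, $[\bar Z]\le K$. We apply \eqref{hom} to
the nonempty set
\[
A=\Big\{(t_{j_1},\dots,t_{j_M})\ \Big|\ \sum\nolimits_ks_{j_k}\ge M(s-\delta)\Big\}
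\subset\R^{NM}.
\]
For a numerical constant $K_2$ we obtain
\[
\frac1M\E\max_{t\in A}\langle t,\bar Z\rangle
\le\frac1M\E\max_{t\in A}\langle t,K_2\bar\vp\rangle\le\E f(K_2\vp)-s+\delta .
\]
The variables $\langle t,\bar Z\rangle/M$, $t\in A$, are bounded uniformly in
$M$, and $(t_{j(Z^k)})_{k\le M}\in A$ with probability tending to 1. So the
lower limit of the left side is at least
$\E\langle t_{j(Z)},Z\rangle=\E f(Z)-s$. Let $\delta\to0$.

(ii) Let $\vp_0$ be a sign independent of $Z$. Then
$f(Z)\le\frac12f(2\vp_0\Re Z)+\frac12f(2\vp_0\Im Z)$, and (i) applies to both
terms.
\end{proof}

We come to the central step. Let $\mathcal V$ be the finite dimensional space
of all maps $\{-1,1\}^N\to\C^N$. We view them as random vectors for the uniform
probability, so that $\vp$ is the identity map, and we equip $\mathcal V$ with
the norm $[\,\cdot\,]$.

\begin{thm}\label{riesz}
There is a numerical constant $0<r<1$ with the following property. Let $(X,g)$
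and $(Y,h)$ be independent pairs of random vectors. Assume that $g,h$ are
standard Gaussian in $\R^N$, and that the coordinates of $X$, and those of $Y$,
form $C$-subGaussian orthonormal systems. Then there is an analytic function
$\Xi:\{|z|<r\}\to\mathcal V$ such that:
\begin{itemize}
\item[\rm(i)] $\Xi(0)=\E(XY)$, and
$\Xi'(0)_n=\frac12\sum_k\vp_k\,\E(X_ng_k)\,\E(Y_nh_k)$ for $n\le N$;
\item[\rm(ii)] for real $z$, $\E f(\Xi(z))\le\E f(XY)$ for every convex
$f:\C^N\to\R$;
\item[\rm(iii)] $[\Xi(z)]\le C$ for all complex $z$ with $|z|<r$.
\end{itemize}
If $X$ and $Y$ are real, then $\Xi(z)$ is real for real $z$.
\end{thm}

\begin{proof}
For $j\ge1$ define odd functions on $\R$, bounded by 1, by
\[
v_j(x)=\frac xj\,1_{\{j-1\le|x|<j\}},\qquad
u_j(x)=\frac xj\,1_{\{|x|<j-1\}}+\frac12v_j(x).
\]
The function $\lambda(x,y)=\sum_jj^2u_j(x)v_j(y)$ satisfies
\begin{equation}\label{split}
\lambda(x,y)+\lambda(y,x)=xy .
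\end{equation}
Let $\gamma$ be the standard Gaussian measure on $\R$. Then
$\|v_j\|_{L_2(\gamma)}\le e^{-(j-1)^2/4}$. Put
\[
p_j=\sinh(rj^2)\,e^{-(j-1)^2/4}.
\]
As $r$ runs through $[0,1/4)$, the sum $\sum p_j$ increases continuously from 0
to $\infty$. We fix $r$ so that $\sum p_j=1$. For $|z|<r$ let
\[
\kappa_z(x,y)=\sum_j\sin(zj^2)\,u_j(x)v_j(y)=\sum_jp_j\,u_j(x)w_j(y),
\qquad w_j=\frac{\sin(zj^2)}{p_j}\,v_j .
\]
Each $w_j$ is odd and $\|w_j\|_{L_2(\gamma)}\le1$. So the series converges in
$L_2(\gamma\times\gamma)$, absolutely and uniformly in $z$. Hence
$z\mapsto\kappa_z$ is analytic, it vanishes at 0, and its derivative at 0 is
$\lambda$. For $\theta\in\{-1,1\}^N$ set
\[
W_\theta=\prod_{k\le N}\big(1+\theta_k\kappa_z(g_k,h_k)\big),\qquad
\Xi^1(z)(\theta)=\E(W_\theta\,XY).
\]
The factors of $W_\theta$ are independent and $X_nY_n\in L_2$, so $\Xi^1$ is
analytic. Define $\Xi^2$ in the same way after exchanging $(X,g)$ and $(Y,h)$,
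and let $\Xi=(\Xi^1+\Xi^2)/2$. Then (i) follows from \eqref{split} and the
independence of the two pairs, and the last assertion of the theorem is clear.
By symmetry and convexity, it suffices to check (ii) and (iii) for $\Xi^1$.

Let $z$ be real. The $v_j$ have disjoint supports, so $|\kappa_z|\le1$ and
$W_\theta\ge0$. Also $\E W_\theta=1$, since $\kappa_z$ has mean zero. Jensen's
inequality gives $f(\Xi^1(z)(\theta))\le\E(W_\theta f(XY))$. The average of
$W_\theta$ over $\theta$ is identically 1, and (ii) follows.

Now let $z$ be complex. Let $j_1,\dots,j_N$ be independent indices with law
$(p_j)$ and let $\eta$ be uniform on $\{-1,1\}^N$. The identity
$1+ab=\E_{\eta_k}(1+\eta_ka)(1+\eta_kb)$ gives
\[
W_\theta=\E_j\E_\eta\prod_k\big(1+\theta_k\eta_ku_{j_k}(g_k)\big)
\prod_k\big(1+\eta_kw_{j_k}(h_k)\big),
\]
with absolute convergence in $L_2$. Therefore
\begin{equation}\label{conv}
\Xi^1(z)(\theta)_n=\E_j\E_\eta\,F^j_n(\theta\eta)\,R^j_n(\eta),
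\end{equation}
where
\[
F^j_n(\eta)=\E\Big(X_n\prod_k\big(1+\eta_ku_{j_k}(g_k)\big)\Big),\qquad
R^j_n(\eta)=\E\Big(Y_n\prod_k\big(1+\eta_kw_{j_k}(h_k)\big)\Big).
\]
Fix $j=(j_1,\dots,j_N)$. The product in $F^j_n$ is nonnegative, has expectation
1 for each $\eta$, and has average 1 over $\eta$. As in the proof of (ii),
Jensen's inequality shows that
\begin{equation}\label{F}
\|F^j_n\|_2\le1,\qquad
\Big\|\sum y_nF^j_n\Big\|_{\psi_2}\le C|y|\quad(y\in\C^N).
\end{equation}
The Walsh coefficients of $R^j_n$ are the numbers
$\E(Y_n\prod_{k\in S}w_{j_k}(h_k))$, $S\subset\{1,\dots,N\}$. The products
occurring here are mutually orthogonal and have $L_2$-norm at most 1. By
Bessel's inequality,
\begin{equation}\label{R}
\|R^j_n\|_2\le\|Y_n\|_2=1 .
\end{equation}
From \eqref{conv}, \eqref{F}, \eqref{R} and the Cauchy--Schwarz inequality we
get $|\Xi^1(z)(\theta)_n|\le1\le C$. Finally, $\theta\eta$ is uniformly
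distributed for each fixed $\eta$. So the triangle inequality in $L_{\psi_2}$
gives
\[
\Big\|\sum c_n\Xi^1(z)_n\Big\|_{\psi_2}
\le C\,\E_j\E_\eta\Big(\sum|c_n|^2|R^j_n(\eta)|^2\Big)^{1/2}\le C|c| .
\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f$ is even, we may multiply each of the two systems by an independent
random sign. Thus we may assume that the independent vectors $X=(\varphi^1_n)$
and $Y=(\varphi^2_n)$ have mean zero. Note that $\Phi=XY$.

Lemma \ref{gauss}, applied to $(\Re X,\Im X)\in\R^{2N}$, provides standard
Gaussian vectors $g,g'$ in $\R^N$ with $\E(g+ig'\mid X)=X/(K_1C)$. By
orthonormality,
\begin{equation}\label{bi}
\E\big(X_n(g_k-ig'_k)\big)=\delta_{nk}/(K_1C).
\end{equation}
Choose $h,h'$ likewise for $Y$, with $(Y,h,h')$ independent of $(X,g,g')$. We
apply Theorem \ref{riesz} with the four choices $(g,h)$, $(g',h)$, $(g,h')$,
$(g',h')$. Multiply the resulting functions by $1,-i,-i,-1$ respectively, and
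let $\Xi$ be the average of the four products. Then $\Xi$ satisfies (iii). It
satisfies (ii) for convex functions invariant under multiplication by $i$. By
(i) and \eqref{bi},
\[
\Xi'(0)=\vp/\beta,\qquad\text{where }\beta=8K_1^2C^2 .
\]

We isolate this derivative following \cite{Me}. Fix an integer $d\ge1$. By
Bernstein's inequality, $|P'(0)|\le(2d/r)\sup_{[-r/2,r/2]}|P|$ for all real
polynomials $P$ of degree at most $d$. By the Hahn--Banach theorem there is a
real measure $\sigma$ on $[-r/2,r/2]$ with $\|\sigma\|\le2d/r$ and
$\int P\,d\sigma=P'(0)$ for all such $P$. By (iii) and Cauchy's inequalities,
the $k$-th Taylor coefficient of $\Xi$ has norm at most $Cr^{-k}$. Hence
\[
A:=\int\Xi(z)\,d\sigma(z)=\vp/\beta+D,\qquad[D]\le(2d/r)\,C\,2^{-d}.
\]
We can choose $d\le K\log(eC)$ so that $[2\beta D]\le1/(2K_2)$. Then
$\E f(-2\beta D)\le\E f(\vp)$ by Lemma \ref{bern}(ii). Since
$\vp=\beta A-\beta D$, convexity gives
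\[
\E f(\vp)\le\tfrac12\E f(2\beta A)+\tfrac12\E f(-2\beta D)
\le\tfrac12\E f(2\beta A)+\tfrac12\E f(\vp).
\]
All terms are finite, so $\E f(\vp)\le\E f(2\beta A)$. The vector $A$ is an
average of vectors $\pm\|\sigma\|\Xi(z)$ with $z$ real. By Jensen's inequality
and (ii),
\[
\E f(\vp)\le\E f\big(2\beta\|\sigma\|\,XY\big).
\]
Now $2\beta\|\sigma\|\le K_0C^2\log(eC)$ for a suitable $K_0$, and
$t\mapsto f(tx)$ is nondecreasing for $t\ge0$. This proves \eqref{cx}. Taking
$f(y)=\|\sum y_nx_n\|^p$ gives \eqref{lp} for finite $p$, and the case
$p=\infty$ follows in the limit.
\end{proof}

\begin{cor}\label{tail}
Assume in addition that all the functions $\varphi^1_n,\varphi^2_n$ are bounded
by $C'$. Let $S=\sum\vp_nx_n$ and
$S'=\sum(\varphi^1_n\otimes\varphi^2_n)\,x_n$, with $x_n$ in a complex Banach
space $B$. There is a constant $L$, depending only on $C$ and $C'$, such that
for all $1\le p\le\infty$ and $u>0$
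\begin{gather}
L^{-1}\|S\|_{L_p(B)}\le\|S'\|_{L_p(B)}\le L\|S\|_{L_p(B)},\label{two}\\
L^{-1}\PP(\|S\|\ge Lu)\le\PP(\|S'\|\ge u)\le L\,\PP(\|S\|\ge u/L).\label{tails}
\end{gather}
\end{cor}

\begin{proof}
Applying \eqref{sg} for each fixed $t_2$ shows that
$[\Phi]\le C'\max\{C,C'\}$. So \eqref{two} follows from \eqref{lp} and Lemma
\ref{bern}(ii).

For \eqref{tails} we argue as in \cite{AM}, and we may assume $S\ne0$. Let
$(S_j)$ and $(S'_j)$ be independent copies of $S$ and $S'$. By
\cite[Lemma 2.3]{AM}, it suffices to show that the $L_1$- and $L_2$-norms of
$\max_{j\le\nu}\|S_j\|$ and of $\max_{j\le\nu}\|S'_j\|$ are all four
equivalent, uniformly in $\nu$. Take $\nu$ independent copies of
$(\varphi^1_n)$ and multiply each copy by its own independent sign. By
\eqref{ind} their union is a $KC$-subGaussian orthonormal system, bounded by
$C'$. Do the same with $(\varphi^2_n)$. The required equivalences now follow
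from \eqref{two} and Kahane's inequality, both applied in $\ell_\infty^\nu(B)$.
\end{proof}

For characters we have $\varphi_n(t_1)\varphi_n(t_2)=\varphi_n(t_1t_2)$, so in
that case Corollary \ref{tail} reduces to the results of \cite{P2,AM}.

\section{Interpolation by positive measures}\label{pos}

For real systems with mean zero, no symmetry of $f$ is needed.

\begin{thm}\label{markov}
In the situation of Theorem \ref{main}, assume that both systems are real with
mean zero, and let $\alpha'=KC^5$. Then
\begin{equation}\label{all}
\E f(\vp)\le\int f(\alpha'\Phi)\,dm_1dm_2
\qquad\text{for every convex }f:\R^N\to\R .
\end{equation}
Consequently there are probability densities $w_\theta$ on $T_1\times T_2$,
indexed by $\theta\in\{-1,1\}^N$, such that
\[
2^{-N}\sum_\theta w_\theta=1,\qquad
\int w_\theta\,(\varphi^1_n\otimes\varphi^2_n)\,dm_1dm_2=\theta_n/\alpha'
\quad(n\le N).
\]
If the vector $(\varphi^1_n)$ has a symmetric distribution, one can take
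$\alpha'=\alpha$.
\end{thm}

\begin{proof}
Let $X,Y$ be the two systems. Apply Lemma \ref{gauss} to each of them and then
Theorem \ref{riesz}. We get $\Xi(0)=0$ and $\Xi'(0)=\vp/\beta$, now with
$\beta=2K_1^2C^2$. For real $z$ the vector $\Xi(z)$ is real, and it has mean
zero by (ii) applied to linear functions. Take $z=r^2/(4K_2\beta C)\le r/2$.
By Cauchy's inequalities,
\[
\Xi(z)=z\vp/\beta+D,\qquad[D]\le2C(z/r)^2 .
\]
Here $D$ is real with mean zero and $[2\beta D/z]\le1/K_2$. Lemma
\ref{bern}(i) gives $\E f(-2\beta D/z)\le\E f(\vp)$. As before we deduce
\[
\E f(\vp)\le\E f\big(2\beta\,\Xi(z)/z\big)\le\E f\big((2\beta/z)XY\big),
\]
and $2\beta/z$ is a numerical multiple of $C^5$.

If $X$ is symmetric, use instead the measure $\sigma$ exactly as in the proof
of Theorem \ref{main}. The remainder $D$ is again real with mean zero, so Lemma
\ref{bern}(i) applies. The sign of $\sigma$ is harmless because $XY$ and $-XY$
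have the same law. For the same reason $t\mapsto\E f(tXY)$ is nondecreasing for
$t\ge0$.

By Strassen's theorem \cite{St}, \eqref{all} yields a coupling of $\vp$ and
$\Phi$ with $\E(\alpha'\Phi\mid\vp)=\vp$. Take
$w_\theta=2^N\PP(\vp=\theta\mid\Phi)$.
\end{proof}

In particular, for real $a_n$ we have the one-sided inequality
\[
\sum|a_n|\le\alpha'\operatorname{ess\,sup}\sum a_n\varphi^1_n\otimes\varphi^2_n .
\]
This is the analogue of the Fatou--Zygmund property of Sidon sets, due to Drury
\cite{D2}. We do not claim that the exponent 5 is optimal.

\section{Systems of random matrices}\label{mat}

Unlike uniform boundedness, the hypotheses of Theorem \ref{main} are invariant
under unitary changes of basis. This gives at once the following.

\begin{cor}\label{trace}
In the situation of Theorem \ref{main}, every complex $N\times N$ matrix $a$
satisfies
\[
\tr|a|\le\alpha\,\Big\|\sum_{j,k}a_{jk}\,\varphi^1_j\otimes\varphi^2_k\Big\|_\infty .
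\]
\end{cor}

\begin{proof}
Write $a=UDV$ with $U,V$ unitary and $D\ge0$ diagonal. Apply Corollary
\ref{sidon} to the systems $(\sum_jU_{jn}\varphi^1_j)_n$ and
$(\sum_kV_{nk}\varphi^2_k)_n$.
\end{proof}

The next statement is proved in \cite[\S3]{P3} under the additional assumption
that the operator norms of the matrices $\varphi_n(t)$ are uniformly bounded.

\begin{cor}
Let $\varphi_n$ be random $d_n\times d_n$ matrices on $(T,m)$ such that the
family $\{d_n^{1/2}\varphi_n(i,j)\}$ is orthonormal and $C$-subGaussian. Then
for any finitely supported sequence of matrices $a_n\in M_{d_n}$,
\[
\sum d_n\tr|a_n|\le K_0C^2\log(eC)\,
\Big\|\sum d_n\tr\big(a_n\varphi_n(t_1)\varphi_n(t_2)\big)\Big\|_{L_\infty(T^2)} .
\]
\end{cor}

\begin{proof}
The function on the right is
\[
\sum_n\sum_{i,k,l}a_n(i,k)\ d_n^{1/2}\varphi_n(k,l)\otimes d_n^{1/2}\varphi_n(l,i).
\]
Up to permutations of rows and columns, its matrix of coefficients is
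$\bigoplus_n{}^ta_n\otimes I_{d_n}$. This has trace norm $\sum d_n\tr|a_n|$, so
Corollary \ref{trace} applies.
\end{proof}

\section{An example}\label{ex}

The system in Remark \ref{opt} has large sup norm, and it tests \eqref{lp} only
for $p=1$. We now show that the exponent 2 and a logarithmic factor are needed
already in the Sidon inequality of \cite{P3}.

\begin{thm}\label{lower}
For all large $C$ there is a real $C$-subGaussian orthonormal system, bounded
by $5$, whose $\otimes^2$-Sidon constant is at least $K^{-1}C^2\sqrt{\log C}$.
\end{thm}

We need a subGaussian vector that is flat together with its Fourier transform.

\begin{lem}\label{flat}
Let $\Delta$ be a power of $\mathbb Z_2$, of cardinality $\ell$. There is a
symmetric random vector $\eta$ in $\R^\Delta$, with orthonormal coordinates,
such that for all $b\in\Delta$, $\chi\in\hat\Delta$ and $t\in\R^\Delta$
\[
|\eta(b)|\le5,\qquad|\langle\eta,\chi\rangle|\le5\sqrt\ell,\qquad
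\E e^{\langle t,\eta\rangle}\le e^{|t|^2}.
\]
\end{lem}

\begin{proof}
Let $\gamma_\ell$ be the standard Gaussian measure on $\R^\Delta$. Let $Q$ be
the set of all $x$ with $|x(b)|\le3$ and $|\langle x,\chi\rangle|\le3\sqrt\ell$
for all $b$ and $\chi$. It is the intersection of $2\ell$ symmetric slabs of
measure greater than $0.99$, so $\gamma_\ell(Q)\ge0.99^{2\ell}$ by
\v Sid\'ak's inequality \cite{Si}. Let $\xi$ have the law $\gamma_\ell$
conditioned on $Q$. This law is invariant under translations of $\Delta$ and
under multiplication by characters, so $\xi$ has covariance $s^2I$ for some
$s>0$. By Jensen's inequality,
\[
e^{-s^2\ell/2}\le\E e^{-|\xi|^2/2}\le2^{-\ell/2}/\gamma_\ell(Q),
\]
whence $s^2\ge\log2+4\log0.99>1/2$. By Anderson's inequality \cite{An},
\[
\E e^{\langle t,\xi\rangle}=e^{|t|^2/2}\,\gamma_\ell(Q-t)/\gamma_\ell(Q)\le e^{|t|^2/2}.
\]
Take $\eta=\xi/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
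Let $k\ge4$ be a power of 2, and let $\ell$ be the power of 2 with
$\frac12\log k<\ell\le\log k$. Let $\Gamma,\Delta$ be powers of $\mathbb Z_2$ of
cardinalities $k,\ell$. Our indices are
$n=(a,b,c)\in\Gamma\times\Delta\times\{1,\dots,k\}$, so that $N=k^2\ell$. Define
\[
X_n=\vp_c\,\pi_c(a)\,\chi_c(b),\qquad Y_n=\pi_0(a)\,\eta_c(b).
\]
Here $(\pi_1,\dots,\pi_k)$ is a uniformly random enumeration of $\hat\Gamma$,
$\pi_0$ is uniform in $\hat\Gamma$, the $\chi_c$ are uniform in $\hat\Delta$,
the $\vp_c$ are signs, and the $\eta_c$ are copies of $\eta$. All these objects
are independent. Both systems are orthonormal, have mean zero and are bounded
by 5. Exactly one $c\ge1$ satisfies $\pi_c=\pi_0$, so for all values of $X$ and
$Y$
\begin{equation}\label{small}
\Big|\sum_nX_nY_n\Big|=k\,|\langle\eta_c,\chi_c\rangle|\le5k\sqrt\ell .
\end{equation}

We claim that both systems are $K\sqrt k$-subGaussian. Let $t\in\R^N$.
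Conditioning on $\pi_0$ and using Lemma \ref{flat} and the Cauchy--Schwarz
inequality, we find $\E e^{\langle t,Y\rangle}\le e^{k|t|^2}$. For $X$, put
\[
M=k\ell,\qquad \hat t_c(\pi,\chi)=\sum_{a,b}t_{a,b,c}\,\pi(a)\chi(b),\qquad
u_c^2=\sum_{\pi,\chi}\hat t_c(\pi,\chi)^2 ,
\]
so that $\sum u_c^2=M|t|^2$. Carlen, Lieb and Loss \cite{CLL} proved that
$\E\prod_c\phi_c(\pi_c)\le\prod_c(\E\,\phi_c(\pi_0)^2)^{1/2}$ for any
nonnegative functions $\phi_c$ on $\hat\Gamma$. We take
$\phi_c(\pi)=\E\cosh\hat t_c(\pi,\chi_c)$. Since $s\mapsto\sinh^2\sqrt s$ is
superadditive,
\[
\E e^{\langle t,X\rangle}
\le\prod_c\Big(\frac1M\sum_{\pi,\chi}\cosh^2\hat t_c(\pi,\chi)\Big)^{1/2}
\le\prod_c\Big(1+\frac{\sinh^2u_c}M\Big)^{1/2}.
\]
For all $u\ge0$ we have $1+M^{-1}\sinh^2u\le\exp(4u^2/\log M)$. Indeed, if
$u\ge\frac12\log M$, the left side is at most $e^{2u}$. Otherwise it is at most
$1+u^2/(\log M)^2$, because $(\sinh u)/u$ is increasing. Hence
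\[
\E e^{\langle t,X\rangle}\le\exp(2M|t|^2/\log M)\le e^{2k|t|^2},
\]
and the claim follows.

Let $T$ be the disjoint union of the spaces $T_1,T_2$ carrying $X$ and $Y$,
each with mass $1/2$. Let $\varphi^\pm_n$ equal $X_n$ on $T_1$ and $\pm Y_n$ on
$T_2$. These $2N$ functions are orthonormal, bounded by 5 and
$K\sqrt k$-subGaussian. The function
\[
\sum_n\big(\varphi^+_n\otimes\varphi^+_n-\varphi^-_n\otimes\varphi^-_n\big)
\]
vanishes on $T_1\times T_1$ and on $T_2\times T_2$. Elsewhere it is bounded by
$10k\sqrt\ell$, by \eqref{small}. So the $\otimes^2$-Sidon constant is at least
$2N/(10k\sqrt\ell)=k\sqrt\ell/5$. It remains to choose for $k$ the largest
power of 2 with $K\sqrt k\le C$.
\end{proof}

\begin{rem}
By Corollary \ref{sidon} and Theorem \ref{lower}, the worst $\otimes^2$-Sidon
constant of a $C$-subGaussian orthonormal system lies, for large $C$, between
$K^{-1}C^2\sqrt{\log C}$ and $KC^2\log C$. This holds whether or not one
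imposes the uniform bound 5. We have not been able to close this gap.
\end{rem}

\end{document}
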